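\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Prescribed singularities on a prescribed Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian differential, Residue, Period, Hurwitz problem, Schiffer variation}

\begin{document}

\begin{abstract}
We show that every compact Riemann surface of genus $g\geq1$ carries a meromorphic differential with any prescribed orders and residues, provided that there are at least $20g$ zeros. When the residues vanish, the cohomology class can be prescribed as well. We also treat the Hurwitz problem on a given surface. If $g\geq72$, or if $d$ is prime, every compact Riemann surface of genus $g\geq1$ realizes every branch datum of degree $d$ and genus $g$ with at least $60g+2\log_2d$ branch values. In each statement the linear dependence on $g$ is necessary. The proofs specialize from the general surface, show by a dimension count that most singularities survive in the limit, and use the survivors to correct the complex structure.
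\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The local invariants of a meromorphic differential on a compact Riemann surface are its orders and its residues. Those of a meromorphic function are the partitions of its degree over the branch values. Much is known about the invariants which occur on \emph{some} surface of genus $g$. Gendron and Tahar \cite{GT} proved that for $g\geq1$ orders and residues are subject only to the obvious constraints. Chenakkod, Faraco and Gupta \cite{CFG} solved the same problem with prescribed periods. For functions this is the Hurwitz existence problem, which Song, Wen and Zhang \cite{SWZ} recently settled in prime degree.

These theorems produce the surface together with the differential or the function, and they do not control its complex structure. The theorems of Riemann--Roch and Mittag-Leffler do apply to a surface chosen in advance, but they are linear statements and do not prescribe the multiplicities of all the zeros. The present paper is about the following question.
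\begin{center}
\emph{Given a compact Riemann surface $X$ and a list of local invariants,\\ does $X$ itself carry a differential, or a function, with these invariants?}
\end{center}

\subsection{Definitions and main results}
A \emph{type} of genus $g$ is a tuple
\[\mu=(a_1,\dots,a_n;-b_1,\dots,-b_p)\]
of sum $2g-2$, where the $a_i$ and $b_j$ are positive integers. A differential has type $\mu$ if it has exactly $n$ zeros and $p$ poles, of these orders. A vector $r\in\CC^p$ is \emph{admissible} if $\sum r_j=0$ and $r_j\neq0$ whenever $b_j=1$. The residues of a differential are always admissible.

\begin{thm}\label{thm:res}
Let $X$ be any compact Riemann surface of genus $g\geq1$, let $\mu$ be a type of genus $g$ and let $r$ be admissible.
\begin{itemize}
\item[i)] If $n\geq20g$, then $X$ carries a differential of type $\mu$ with residues $r$.
\item[ii)] If $n\geq16g+8p$, then there is such a differential with its poles at any $p$ prescribed distinct points of $X$.
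\end{itemize}
\end{thm}

The bound in i) depends neither on the number of poles nor on the size of the orders. A differential whose residues vanish has a class in $H^1(X,\CC)$, and this class can also be chosen.

\begin{thm}\label{thm:class}
Let $X$ be any compact Riemann surface of genus $g\geq1$ and let $\chi\in H^1(X,\CC)$. Let $\mu$ be a type of genus $g$ with $n\geq20g$ and without simple poles. Then $X$ carries a differential of type $\mu$ with zero residues and class $\chi$ if and only if $\chi\neq0$ or
\begin{equation}\label{eq:exact}
\max_i a_i<\sum_{j=1}^p(b_j-1).
\end{equation}
\end{thm}

We turn to functions. The \emph{index} $v(\lambda)$ of a partition $\lambda$ of $d$ is $d$ minus its number of parts. A \emph{hook} is a partition with exactly one part greater than $1$. A \emph{branch datum} of degree $d$ and genus $g\geq0$ is a list $\Lambda=(\lambda_1,\dots,\lambda_s)$ of partitions of $d$ of positive index such that
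\[\sum_{i=1}^s v(\lambda_i)=2d+2g-2.\]
A function \emph{realizes} $\Lambda$ if it has exactly $s$ branch values and its local degrees over them are given by the $\lambda_i$. We call $\Lambda$ \emph{realizable} if some function on some surface realizes it.

\begin{thm}\label{thm:hur}
Let $\Lambda$ be a branch datum of degree $d$ and genus $g\geq1$, with $s$ partitions. Assume one of the following conditions.
\begin{itemize}
\item[i)] $s\geq60g+2\log_2d$ and $g\geq72$.
\item[ii)] $s\geq60g+2\log_2d$ and $d$ is prime.
\item[iii)] $s\geq20g$ and at most two of the partitions are not hooks.
\end{itemize}
Then every compact Riemann surface of genus $g$ carries a function which realizes $\Lambda$.
\end{thm}

Thus the corresponding isoresidual fibers and Hurwitz spaces map \emph{onto} the moduli space $\mathcal M_g$, and the isoperiodic sets of Theorem~\ref{thm:class} map onto Teichm\"uller space.

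The linear dependence on $g$ cannot be improved. For $g\geq2$, counting parameters shows that the three theorems require $n\geq g-2$, $n\geq3g-2$ and $s\geq3g$ respectively, even for the general surface. Special surfaces can require more. For instance, let $g\geq3$ be odd. The general surface has a function of degree $g$ with $4g-2$ simple branch values. A hyperelliptic surface has none, because its functions of degree at most $g$ factor through the double cover.

We do not claim that our constants are optimal. We have not been able to remove the term $2\log_2d$, nor the restriction $g\geq72$, from Theorem~\ref{thm:hur}~i).

\subsection{Applications}\label{sec:appintro}

\paragraph{\bf Spherical metrics.}
Differentials with simple poles and real periods define spherical metrics whose monodromy consists of rotations about one axis. Such metrics are called coaxial \cite{Er}.

\begin{prop}\label{prop:sph}
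Let $g\geq1$. Let $\theta_1,\dots,\theta_p$ be positive real numbers with $\sum\pm\theta_j=0$ for some choice of signs. Let $a_1,\dots,a_n$ be positive integers of sum $2g-2+p$, with $n\geq20g$. Then every compact Riemann surface of genus $g$ has a conformal coaxial spherical metric with cone angles $2\pi\theta_1,\dots,2\pi\theta_p$ and $2\pi(a_1+1),\dots,2\pi(a_n+1)$.
\end{prop}

\paragraph{\bf Functions with a single ramification profile.}
The next result holds in every positive genus.

\begin{prop}\label{prop:equal}
Let $(\alpha,\dots,\alpha)$ be a branch datum of genus $g\geq1$ made of at least $40g$ copies of one partition. Then it is realized on every compact Riemann surface of genus $g$.
\end{prop}

\subsection{Links with other works}
The starting point of this paper is \cite{GT}, and both of its main theorems are used in the proof of Theorem~\ref{thm:res}. The results of \cite{CFG} were refined to connected components of strata by Chen and Faraco \cite{CF}. In all these works the complex structure is free.

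Several results concern the \emph{general} surface. Bud \cite{Bud} computed the dimension of the image in $\mathcal M_g$ of each stratum of meromorphic differentials, with no condition on the residues. The necessary condition $s\geq3g$ goes back to Zariski \cite{Za}. Magaard and V\"olklein \cite{MV} constructed covers of the line by the general curve with alternating monodromy, for instance with double transpositions as local monodromies. Farkas, Moschetti, Naranjo and Pirola \cite{FMNP} counted those of minimal degree with triple ramification.

The closest result that we know for \emph{every} surface is due to Artebani and Pirola \cite{AP}. They showed that every surface of genus $g>0$ has, in each degree $d\geq12g+4$, a function with odd ramification indices and alternating monodromy. The indices themselves are not prescribed there.

Our local tools are classical. They are the breaking up of a zero of Kontsevich and Zorich \cite{KZ} and the variation of Schiffer \cite{Ga}. The merging of branch values used in Section~\ref{sec:some} is due to Edmonds, Kulkarni and Stong \cite{EKS}. Cases i) and ii) of Theorem~\ref{thm:hur} rely on the preprint \cite{SWZ}. None of our other results does.

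\subsection{Organization of this paper}
All three theorems follow the same plan. We merge many zeros in groups of four and realize the merged invariants on some surface. Breaking each merged zero into two, we reach an open set of surfaces, and hence the general one. We then let the general surface tend to $X$. The limit may be degenerate. We take it in a compactification which remembers only what happens on $X$, so that collisions cost dimensions. It follows that in a suitable limit all but $6g-4$ of the zeros are unaffected. Finally, breaking $4g-2$ unaffected zeros lets us move a nearby surface exactly onto $X$.

Section~\ref{sec:tools} contains the local surgeries and the existence theorems that we quote. Differentials are treated in Section~\ref{sec:diff} and functions in Section~\ref{sec:fun}. The applications are proved in Section~\ref{sec:app}.

\subsection{Conventions}
The \emph{residue} at a pole is the integral along a small positive loop around it. We assume $g\geq1$ unless the contrary is stated. We put $\eps=1$ if $g=1$ and $\eps=0$ otherwise, so that $\eps$ is the dimension of the automorphism group of a surface of genus $g$. The Teichm\"uller space $\TT$ has dimension $3g-3+\eps$, and its cotangent space at $X$ is $H^0(X,K_X^2)$. Note that
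\begin{equation}\label{eq:loss}
2(3g-3+\eps)\leq6g-4.
\end{equation}
When $X_k\to X$ in $\TT$, the convergence of points, coordinates, functions and differentials is understood in the universal curve.

\section{Toolbox}\label{sec:tools}

\subsection{Breaking up zeros without changing the surface}\label{sec:break}
Let $z$ be a coordinate centered at $y\in X$, mapping a neighborhood $U$ onto $\{|z|<2\}$. Let $Q$ be a monic polynomial of degree $e$, and put $Q_t(w)=t^eQ(w/t)$, so that $Q_0=w^e$. For small $t$, the branch $\varphi_t$ of $Q_t^{1/e}$ close to the identity is univalent on the annulus $\frac12\leq|w|\leq\frac32$. Remove from $U$ the closed disc bounded by $\varphi_t(\{|w|=\frac12\})$ and glue in the disc $\{|w|<\frac32\}$ by $z=\varphi_t(w)$. The result is a marked surface which depends holomorphically on $t$ and equals $X$ for $t=0$.

We say that $z$ is \emph{adapted} to a differential $\omega$ if $\omega=\kappa\,d(z^e)$ on $U$, and to a function $f$ if $f=c+\kappa z^e$ on $U$, where $\kappa\neq0$. Then $\omega$ extends to the new surface as $\kappa\,dQ_t$, and $f$ extends as $c+\kappa Q_t$. The residues, the absolute periods, the other singularities and the values at the other critical points do not change.

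To break a zero of order $e-1=a+a'$ into zeros of orders $a,a'\geq1$, we always take
\[Q'(w)=e\,(w-a')^a(w+a)^{a'}.\]
The two critical values of $Q$ are distinct, since $Q'$ has constant sign between its roots. Counted with multiplicity, these roots have sum zero and their squares have sum $aa'(a+a')$. Hence
\begin{equation}\label{eq:phi}
\varphi_t(w)=w+\gamma\,\frac{t^2}{w}+t^3\psi(t,w),\qquad \gamma=-\frac{aa'(a+a')}{2(e-2)}\neq0,
\end{equation}
with $\psi$ holomorphic.

We shall use the following consequence of the inverse function theorem.
\begin{itemize}
\item[$(*)$] Let holomorphic maps $\sigma_k$ converge locally uniformly to a map $\sigma$ which is a submersion at $u$. Then for large $k$ there are points $u_k\to u$ such that $\sigma_k(u_k)=\sigma(u)$ and $\sigma_k$ is a submersion at $u_k$.
\end{itemize}

\begin{lem}\label{lem:schiffer}
Perform gluings of the form \eqref{eq:phi} in $m\geq4g-2$ disjoint discs of $X$, with parameters $t=(t_1,\dots,t_m)$, and let $\sigma(t)\in\TT$ be the resulting surface. There are arbitrarily small $t^*$, with all coordinates nonzero, such that $\sigma(t^*)=X$ and $\sigma$ is a submersion at $t^*$.
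\end{lem}

\begin{proof}
Let $y_j$ be the center of the $j$-th disc. Let $\xi_j\in H^1(X,T_X)$ be the Kodaira--Spencer class at $u=0$ of the gluing $z=w+u/w$ in this disc. It is represented by the vector field $w^{-1}\partial_w$. By Serre duality, it pairs to zero with a quadratic differential exactly when the latter vanishes at $y_j$. A nonzero element of $H^0(X,K_X^2)$ has $4g-4$ zeros. So any $m-1$ of the $\xi_j$ span the tangent space of $\TT$.

Consider the gluings $z=w+u_j/w+u_j'\psi_j(t_j,w)$ with independent parameters. For $u'=0$ they do not involve $t$. In a chart of $\TT$ centered at $X$, their classifying map is therefore $\sum u_j\xi_j+O(|u|^2+|u'|)$. Substituting $u_j=\gamma_jt_j^2$ and $u'_j=t_j^3$ gives
\[\sigma(t)=S(t)+O(|t|^3),\qquad S(t)=\sum_j\gamma_jt_j^2\xi_j.\]
Since any $m-1$ of the $\xi_j$ span, the space of linear relations among them lies in no coordinate hyperplane. So there is $t^0$ with nonzero coordinates such that $S(t^0)=0$, and $S$ is a submersion at $t^0$. The maps $t\mapsto h^{-2}\sigma(ht)$ converge to $S$ as $h\to0$, and we conclude by $(*)$.
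\end{proof}

\subsection{Flexible differentials and functions}

\begin{defn}
A differential or a function on $X$ is \emph{flexible} if it is the member $u=0$ of a holomorphic family, on surfaces $X_u$, such that $u\mapsto X_u\in\TT$ is a submersion at $0$ and the invariants under consideration are constant. According to the context, these invariants are the type and the residues, or the type, the zero residues and the class, or the branch datum.
\end{defn}

\begin{cor}\label{cor:limit}
Let $X_k\to X$ in $\TT$, and let $\omega_k$ be differentials on $X_k$ which all have the same invariants. Suppose that $m\geq4g-2$ multiple zeros of $\omega_k$, of orders independent of $k$, have adapted coordinates converging to coordinates on disjoint discs of $X$. Then $X$ carries a flexible differential with the same invariants, except that each of these $m$ zeros is broken into two zeros in any prescribed way.

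The same holds for functions $f_k$ and $m$ critical points lying over hooks, each hook being replaced by two hooks of the same total index. Here we assume that the $f_k$ converge uniformly on the discs, and that each of the $m$ critical values stays away from all the other branch values.
\end{cor}

\begin{proof}
Let $\sigma_k$ and $\sigma$ be the classifying maps of the surgeries on $X_k$ and on $X$. They are defined on the same polydisc. The gluing data converge, so $\sigma_k\to\sigma$ locally uniformly. Take $t^*$ as in Lemma~\ref{lem:schiffer} and apply $(*)$. In the case of functions, take $t^*$ so small that the new critical values do not meet the other branch values.
\end{proof}

The corollary applies in particular to a constant sequence. Once a flexible object is available, further surgeries cost nothing.

\begin{lem}\label{lem:persist}
\begin{itemize}
\item[i)] If $X$ carries a flexible differential, then it carries a flexible differential in which a given zero is broken into zeros of any prescribed orders, the other invariants being unchanged.
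\item[ii)] Suppose that a datum of degree $d$ is realized by a flexible function on $X$ and contains a hook of index $e-1$. Replace this hook by partitions $\alpha_1,\dots,\alpha_l$ of positive indices and total index $e-1$, each having at least $d-e$ parts equal to $1$. Then the new datum is realized by a flexible function on $X$.
\end{itemize}
\end{lem}

\begin{proof}
In i), choose a monic polynomial $Q$ whose critical points have the prescribed orders. In ii), delete $d-e$ parts equal to $1$ from each $\alpha_i$. By (E5) below, there is a monic polynomial $Q$ of degree $e$ with the resulting partitions over its finite branch values. Choose adapted coordinates depending holomorphically on $u$, and perform the surgery of Section~\ref{sec:break} on the whole family. As $t\to0$, the new classifying map converges to $u\mapsto X_u$. Apply $(*)$ with small $t\neq0$.
\end{proof}

These statements also hold in the Teichm\"uller space of surfaces with $p$ marked points, lying outside the discs, if $4g-2$ is replaced by $4g-2+p$. The only change is that the cotangent vectors are now sections of a line bundle of degree $4g-4+p$.

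\subsection{Existence on some surface}
We quote the following results.
\begin{itemize}
\item[(E1)] In genus $g\geq1$, every type and every admissible vector of residues occur together on some surface \cite[Th\'eor\`eme~1.1]{GT}.
\item[(E2)] In genus zero, consider a type with a single zero. Every nonzero admissible vector occurs, except when all $p$ poles are simple and the vector is proportional to $(x_1,\dots,x_{p_1},-y_1,\dots,-y_{p_2})$, where the $x_i,y_j$ are positive integers without common factor and $\sum x_i\leq p-2$ \cite[Th\'eor\`eme~1.2]{GT}.
\item[(E3)] Consider a type with $n\geq2$, $p\geq1$ and no simple pole. A class $\chi$ is the class of a differential of this type with zero residues on some marked surface, provided that $\chi\neq0$ or that \eqref{eq:exact} holds \cite[Theorems~B and~C]{CFG}.
\item[(E4)] A branch datum of any genus is realizable if its degree is prime \cite[Theorem~1.1]{SWZ}, or if at most one of its partitions is not a hook \cite[Theorem~B]{CFG}. In genus $g\geq1$ it is realizable if at most two of its partitions are not hooks \cite[Theorem~D]{CFG}.
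\item[(E5)] Partitions of $e$ of total index $e-1$ are the partitions over the finite branch values of some polynomial of degree $e$ \cite{Th}, \cite[Proposition~5.2]{EKS}.
\item[(E6)] If $\alpha,\beta$ are partitions of $d$ with $v(\alpha)+v(\beta)\leq d-1$, then there are permutations of types $\alpha$ and $\beta$ whose product has index $v(\alpha)+v(\beta)$ \cite[Lemma~4.2]{EKS}.
\end{itemize}
The statements of (E4) taken from \cite{CFG} are phrased there for differentials. The functions are $\int\omega$ and $\exp(2\pi i\int\omega)$ respectively, and a small change of the relative periods makes their values at the zeros of $\omega$ distinct.

\section{Differentials on a prescribed surface}\label{sec:diff}

\subsection{All the residues vanish}
A \emph{contraction} of a type $\mu$ is obtained by choosing $5g-3$ disjoint groups of four zeros and replacing each group by one zero of the same total order. This uses $20g-12$ zeros.

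\begin{prop}\label{prop:second}
Let $\mu^*$ be a contraction of $\mu$. Suppose that some marked surface carries a differential of type $\mu^*$ with zero residues and class $\chi$. Then every $X\in\TT$ carries a flexible differential of type $\mu$ with zero residues and class $\chi$.
\end{prop}

\begin{proof}
Divide each group of four zeros into two pairs, and let $\mu'$ be the type obtained from $\mu$ by merging each pair. It has $n'$ zeros. The $10g-6$ zeros which come from the pairs are called \emph{distinguished}. Put $\iota=1$ if $\chi=0$ and $\iota=0$ otherwise.

\smallskip
\emph{Step 1: specialization.}
Let $\mathcal P\to\TT$ be the $(n'+p)$-fold fiber product of the universal curve. This map is proper. Let $\mathcal V\subset\mathcal P$ be the set of configurations of labeled zeros and poles of the differentials of type $\mu'$ with zero residues and class $\chi$. In period coordinates (see \cite{Bo}), such a differential has $n'-1$ free relative periods. Its divisor determines it, up to scale when $\chi=0$. Taking automorphisms into account, $\mathcal V$ has pure dimension $n'-1-\iota+\eps$.

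The configurations whose divisor, with the weights $\mu'$, is canonical form an analytic subset of $\mathcal P$. Locally along this subset, a differential with that divisor can be chosen holomorphically. Its residues are then meromorphic functions, and its integrals along loops avoiding the labeled points are holomorphic functions. So $\mathcal V$ is locally defined by analytic equations and inequations, and its closure is analytic.

By Corollary~\ref{cor:limit}, applied to a constant sequence and $5g-3\geq4g-2$ zeros, the image of $\mathcal V$ in $\TT$ has interior points. By the proper mapping theorem, some irreducible component of $\overline{\mathcal V}$ maps onto $\TT$. Let $Y\subset X^{n'+p}$ be its fiber over $X$. It is nonempty and
\begin{equation}\label{eq:lower}
\dim Y\geq n'-1-\iota+\eps-(3g-3+\eps).
\end{equation}
Each point of $Y$ is the limit of the configurations of a sequence $(X_k,\omega_k)$ of differentials as above. The local holomorphic choice shows that, away from the labeled poles, suitable multiples of the $\omega_k$ converge to a nonzero differential $\omega_\infty$ on $X$. Its divisor is the limit divisor, its residues vanish, and its class lies in $\CC\chi$.

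\smallskip
\emph{Step 2: few zeros collide.}
For a configuration in $Y$, call a point of $X$ \emph{regular} if it carries a label and is not a pole of $\omega_\infty$. A regular point carries at least one labeled zero. Let $N$ be the number of regular points. We claim that the configurations with a given $N$ form a subset of $Y$ of dimension at most $N-1-\iota+\eps$.

Fix the pattern of coincidences among the labels. Suppose that $N'$ of the regular points are zeros of $\omega_\infty$. The configuration is determined, up to finitely many choices, by the divisor of $\omega_\infty$ and by the other $N-N'$ regular points. If $N'\geq1$, the differentials of the type of $\omega_\infty$ with zero residues and class in $\CC\chi$ form a linear space of dimension $(N'-1)+(1-\iota)$ in period coordinates. Their divisors on $X$ therefore depend on at most $N'-1-\iota+\eps$ parameters. If $N'=0$, then $g=1$, the differential $\omega_\infty$ is holomorphic and $\iota=0$, so the same bound holds. This proves the claim.

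By \eqref{eq:lower}, there is a configuration in $Y$ with $N\geq n'-(3g-3+\eps)$. We fix it, together with a sequence $(X_k,\omega_k)$. Let $A$ be the number of regular points which carry exactly one labeled zero. Then $n'\geq A+2(N-A)$, and \eqref{eq:loss} gives $A\geq n'-(6g-4)$. So at least $(10g-6)-(6g-4)=4g-2$ regular points carry a distinguished zero and no other labeled zero.

\smallskip
\emph{Step 3: these points carry no labeled pole.}
Let $y$ be such a point, let $a$ be the order of its labeled zero, and let $J$ be the set of its labeled poles. On a small closed disc $U$ around $y$ we have $\omega_\infty=d(z^e)$, where
\[e=a+1-\sum_{j\in J}b_j\geq1.\]
Since the residues vanish, the rescaled $\omega_k$ has a meromorphic primitive $F_k$ on $U$, and we may assume that $F_k\to z^e$ near $\partial U$. For large $k$, the argument of $F_k$ increases monotonically by $2\pi e$ along $\partial U$. Hence the curve $F_k(\partial U)$ winds at most $e$ times around any point off it. The function $F_k$ has $\sum_{J}(b_j-1)$ poles in $U$, counted with multiplicity. It takes the values close to its value at the zero of $\omega_k$ at least $a+1$ times. The argument principle gives
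\[a+1\leq e+\sum_{j\in J}(b_j-1)=a+1-|J|.\]
So $J$ is empty.

\smallskip
\emph{Step 4: conclusion.}
Near each of the $4g-2$ points, the $F_k$ are holomorphic and converge uniformly, and $F_k$ has a single critical point $y_k$, of order $a$. So the adapted coordinates $(F_k-F_k(y_k))^{1/(a+1)}$ converge. By Corollary~\ref{cor:limit}, the surface $X$ carries a flexible differential with zero residues and class $\chi$ in which these $4g-2$ distinguished zeros are broken into their pairs. Lemma~\ref{lem:persist} breaks the remaining ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If $\chi\neq0$, apply (E3) to any contraction of $\mu$, and then Proposition~\ref{prop:second}.

Let $\chi=0$ and put $d=\sum(b_j-1)$. A primitive of the differential has degree $d$, so \eqref{eq:exact} is necessary. Conversely, assume \eqref{eq:exact}. We have $20g\leq\sum a_i\leq2d+2g-2$. Hence $d>9g$, and at most $8$ of the $a_i$ are greater than or equal to $d/4$. Form a contraction from $20g-12$ of the other zeros. It still satisfies \eqref{eq:exact}, so (E3) and Proposition~\ref{prop:second} apply.
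\end{proof}

\subsection{Arbitrary residues}\label{sec:anyres}

\begin{proof}[Proof of Theorem~\ref{thm:res}~i)]
Partition the poles into minimal nonempty subsets $J$ with $\sum_{J}r_j=0$, and put $B_J=\sum_Jb_j$. Admissibility gives $B_J\geq2$. Consider the type with zeros of orders $a_i$ and one pole of order $B_J$ for each $J$. By (E1), a contraction of this type occurs with zero residues on some surface. By Proposition~\ref{prop:second}, there is a flexible differential of this type on $X$, with zero residues. Let $(X_u,\omega_u)$ be its family.

If $|J|=1$, the pole is already the required one. Let $|J|\geq2$, so that $r_j\neq0$ for $j\in J$. We claim that there is a differential $\eta_J$ on $\PP^1$ with poles of orders $b_j$ and residues $r_j$ for $j\in J$, with order $B_J-2$ at one further point, and with no other zero or pole. If $B_J=2$, it is a multiple of $dz/z$. Otherwise we have to exclude the exception in (E2). In that case put $T=\sum x_i=\sum y_j$. By minimality of $J$, the proper partial sums $x_1+\dots+x_i$ and $y_1+\dots+y_j$ are $|J|-2$ distinct integers between $1$ and $T-1$. So $T\geq|J|-1$, and the exception does not occur.

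Write $B=B_J$. Near the point of order $B-2$ we have $\eta_J=w^{B-2}dw$ on a disc $|w|<2\rho$. Near the corresponding pole of $\omega_u$ we have $\omega_u=\zeta^{B-2}d\zeta$, where $1/\zeta$ is a local coordinate depending holomorphically on $u$. This is possible because the residue is zero. Let $L$ be a large positive number, the same for all $J$. Remove $\{|w|\leq\rho/2\}$ from $\PP^1$ and $\{|\zeta|\geq\rho L^{1/(B-1)}\}$ from $X_u$, and glue by
\[\zeta=L^{1/(B-1)}w.\]
The differentials $L^{-1}\omega_u$ and $\eta_J$ agree on the overlap. Doing this for all $J$ with $|J|\geq2$, we obtain a differential of type $\mu$ with residues $r$ on a surface $X_{u,L}$, which depends holomorphically on $u$.

The surface $X_{u,L}$ is obtained from $X_u$ by replacing small discs by fixed discs, and the gluing maps are fixed up to scale. So there is a quasiconformal map $X_u\to X_{u,L}$ of bounded dilatation which is conformal outside discs shrinking to points. Hence $X_{u,L}\to X_u$ as $L\to\infty$, locally uniformly in $u$. By $(*)$, we have $X_{u,L}=X$ for some $u$ and some large $L$.
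\end{proof}

\subsection{Prescribed poles}

\begin{proof}[Proof of Theorem~\ref{thm:res}~ii)]
We work over the Teichm\"uller space of surfaces marked at the $p$ poles, which has dimension $3g-3+p$. Choose $4g+2p$ disjoint groups of four zeros. Merging the groups gives a type $\mu^*$. Merging the pairs gives a type $\mu'$ with $n'$ zeros, of which $8g+4p$ are distinguished.

Let $\mathcal V$ be the set of configurations of zeros of the differentials of type $\mu'$ with residues $r$, inside the $n'$-fold fiber product of the universal curve. By period coordinates it has pure dimension $2g+n'-1$ if $r\neq0$, and $2g+n'-2$ if $r=0$. By (E1) for $\mu^*$ and Corollary~\ref{cor:limit}, its image has interior points. As in Step~1 above, the fiber of its closure over the given pointed surface is nonempty and has dimension at least $n'-(g+p-1)$.

This fiber lies in $X^{n'}$. So it contains a configuration with at least $n'-(g+p-1)$ distinct points different from the poles. All but at most $2(g+p-1)$ of the labeled zeros of this configuration are distinct from the other zeros and from the poles. Near such a zero the rescaled differentials converge, and so do the adapted coordinates. At least $6g+2p+2\geq4g-2+p$ of these zeros are distinguished. We conclude by the pointed versions of Corollary~\ref{cor:limit} and Lemma~\ref{lem:persist}.
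\end{proof}

\section{Functions on a prescribed surface}\label{sec:fun}

\subsection{From one surface to all surfaces}
A \emph{contraction} of a branch datum of degree $d$ is obtained by choosing $5g-3$ disjoint groups of four hooks, each group of total index at most $d-1$, and replacing each group by one hook with this index.

\begin{prop}\label{prop:fun}
If a contraction of $\Lambda$ is realizable, then $\Lambda$ is realized by a flexible function on every $X\in\TT$.
\end{prop}

\begin{proof}
Divide each group into two pairs, and let $\Lambda'$ be obtained from $\Lambda$ by merging each pair into one hook. It has $s'$ partitions, among them $K=10g-6$ \emph{distinguished} hooks coming from the pairs.

\smallskip
\emph{Step 1: specialization.}
Let $\mathcal G\to\TT$ be the space of pencils of degree $d$ on the fibers of the universal curve, base points being allowed. It is the pullback of a scheme which is projective over a moduli space of curves with level structure \cite[Chapter~XXI]{ACG}. Let $\mathcal W\subset\mathcal G$ be the constructible set of pencils without base points whose functions realize $\Lambda'$. By the Riemann existence theorem it has pure dimension $s'-3+\eps$. By Corollary~\ref{cor:limit}, its image in $\TT$ has interior points. So an irreducible component of $\overline{\mathcal W}$ maps onto $\TT$, and its fiber $Y$ over $X$ satisfies
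\[\dim Y\geq s'-3+\eps-(3g-3+\eps).\]

A pencil on $X$ consists of a base divisor and a nonconstant function $f$, defined up to M\"obius transformations. Let $\Sigma\subset\PP^1$ be the set formed by the branch values of $f$ and the images under $f$ of the base points. Put $N=|\Sigma|\geq3$. The set $\Sigma$ determines the pencil up to finitely many choices and automorphisms of $X$. So the pencils with a given $N$ depend on at most $N-3+\eps$ parameters. Hence $Y$ contains a pencil with
\begin{equation}\label{eq:N}
N\geq s'-(3g-3+\eps).
\end{equation}

Fix this pencil and a sequence in $\mathcal W$ converging to it. Choose bases $(A_k,B_k)$ of the pencils of the sequence converging to a basis $(A,B)$ of the limit. The functions $f_k=A_k/B_k$ realize $\Lambda'$ and converge to $f=A/B$ away from the base points. After passing to a subsequence, each of the $s'$ labeled branch values of $f_k$ converges. We may assume that $\infty$ is neither one of these limits nor a point of $\Sigma$.

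\smallskip
\emph{Step 2: the local picture.}
Suppose that $c\in\Sigma$ is the limit of at most one labeled branch value. Let $D$ be a small closed disc around $c$, containing no other point of $\Sigma$ and no other limit. Let $x\in f^{-1}(c)$, let $e$ be the local degree of $f$ at $x$, and let $V$ be the component of $f^{-1}(D)$ containing $x$. It is a disc.

For large $k$, the set $f_k^{-1}(\partial D)$ contains a simple closed curve close to $\partial V$. It bounds a disc $V_k$ close to $V$, and $f_k$ maps its inner side into $D$. Since $D$ contains at most one branch value of $f_k$, every component of $f_k^{-1}(D)$ is a disc with at most one critical point. The component which contains $\partial V_k$ has no other boundary curve, so it equals $V_k$. Thus $f_k\colon V_k\to D$ has degree $e$, and if $e\geq2$ it has exactly one critical point, of local degree $e$.

Moreover $x$ is not a base point. Otherwise $A-c'B$ would vanish at $x$ for any $c'\notin D$. Then $A_k-c'B_k$ would vanish somewhere in $V_k$, and $f_k$ would take the value $c'$ there.

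Since $c\in\Sigma$, it follows that $c$ is a branch value of $f$, and so it is the limit of exactly one labeled branch value $c_k$. If the label is a distinguished hook, then the critical point of $f_k$ over $c_k$ is the one found above. In this case the $f_k$ converge uniformly near its limit, and so do the adapted coordinates $(f_k-c_k)^{1/e}$.

\smallskip
\emph{Step 3: conclusion.}
By Step~2, every point of $\Sigma$ is the limit of at least one labeled branch value. Let $M$ be the number of points of $\Sigma$ which are the limit of one distinguished value and of no other labeled value. Every other point of $\Sigma$ receives an undistinguished value or at least two distinguished ones. Therefore
\[N\leq M+(s'-K)+\tfrac12(K-M).\]
By \eqref{eq:N} and \eqref{eq:loss}, we get $M\geq K-2(s'-N)\geq4g-2$. Corollary~\ref{cor:limit} gives a flexible function on $X$ in which these $M$ hooks are broken into their pairs. Lemma~\ref{lem:persist} breaks the other distinguished hooks.
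\end{proof}

\subsection{Realizing the contracted datum}\label{sec:some}
Recall that a datum is realizable exactly when there are permutations of the given types which have product $1$ and generate a transitive group. The index $v(\pi)$ of a permutation is the least number of transpositions with product $\pi$, so it satisfies the triangle inequality. If we replace several partitions by the type of a product of permutations of these types, and if the new list is realized by a transitive tuple with product $1$, then so is the old one.

The idea of the next proof is to cut the datum into at most four pieces of prime degree. This damages a bounded number of parts, and two long hooks repair the damage.

\begin{prop}\label{prop:exist}
Let $g\geq72$ and $d\geq29g$. A branch datum of degree $d$ and genus $g$ is realizable if it contains $5g-3$ hooks of index at least $4$.
\end{prop}

\begin{proof}
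\emph{Step 1: reduction to six partitions.}
Among the $5g-3$ hooks, take $2g$ of smallest index. Their total index $H$ satisfies
\[8g\leq H\leq\frac{2g}{5g-3}(2d+2g-2)<d.\]
Divide them into two sets of $g$ hooks, and replace each set by one hook. The indices $h_1,h_2$ of the two new hooks satisfy $h_1+h_2=H$ and $h_1,h_2\geq4g$.

Using (E6), merge the other partitions as long as two of them have total index at most $d-1$. At most four remain, because $5d/2>2d+2g-2$. Adding trivial partitions if necessary, call them $\lambda_1,\dots,\lambda_4$. Their total number of parts is
\[\ell=2d+(H-2g+2),\qquad\text{where}\quad0\leq H-2g+2\leq d.\]

\smallskip
\emph{Step 2: cutting into pieces of prime degree.}
Every odd integer greater than $5$ is a sum of three primes \cite{He}. So $d=p_1+\dots+p_q$ with $q\leq4$ and the $p_j$ prime.

Fix $i$. Place $d$ points on a circle and divide them into consecutive blocks whose sizes are the parts of $\lambda_i$. Give weight $1/e$ to each point of a block of size $e$. The weights of two consecutive arcs of $p_1$ points differ by less than $1$. So one of these arcs has weight within $\frac12$ of the average. Call it $I_1$, remove it, close up the circle, and repeat with $p_2,\dots,p_{q-1}$. The remaining points form $I_q$. By induction, the weight of each $I_j$ is within $(q-1)/2\leq\frac32$ of $p_j/d$ times the total weight. The nonempty intersections of the blocks with $I_j$ form a partition $\lambda_{ij}$ of $p_j$. Each removal of an arc creates at most two additional parts.

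Do this for $i=1,\dots,4$, and label the points so that the sets $I_j\subset\{1,\dots,d\}$ do not depend on $i$. Let $\ell_j$ be the total number of parts of $\lambda_{1j},\dots,\lambda_{4j}$, and let $w_j$ be the sum of the four weights of $I_j$. Then
\[|w_j-p_j\ell/d|\leq6,\qquad\ell_j\geq w_j,\qquad\tau:=\sum_j(\ell_j-w_j)=\sum_j\ell_j-\ell\leq24.\]
Put $\delta_j=2p_j-2-\sum_iv(\lambda_{ij})=\ell_j-2p_j-2$. We obtain
\begin{equation}\label{eq:delta}
-8\leq\delta_j\leq\min(p_j+28,\,2p_j-2),\qquad\sum_j\delta_j=H-2g+2+\tau-2q.
\end{equation}

Let $e_j$ be the least nonnegative integer which is at least $\delta_j$ and has the same parity. Then $e_j\leq\delta_j+8$. We add to $\lambda_{1j},\dots,\lambda_{4j}$ \emph{auxiliary} hooks of total index $e_j$. If $e_j\leq p_j-1$, we add at most one. Otherwise we add one of index $p_j-1$ and one of index $e_j-p_j+1\leq29$. The total index is now even and at least $2p_j-2$. By the prime degree case of (E4), these partitions are the types of a transitive tuple of permutations of $I_j$ with product $1$.

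Let $y_i$ be the permutation of $\{1,\dots,d\}$ which acts on each $I_j$ as the element of type $\lambda_{ij}$ of this tuple. On $I_j$, the product $y_1y_2y_3y_4$ is the inverse of the product of the auxiliary cycles. Its index there is at least $e_j-58$.

\smallskip
\emph{Step 3: repairing the cuts.}
Multiply $y_i$ by transpositions joining the cycles which correspond to pieces of the same block. We obtain a permutation $x_i$ of type $\lambda_i$, whose cycles have as supports unions of supports of cycles of $y_i$. Altogether we use $\tau$ transpositions. So $\pi=x_1x_2x_3x_4$ is the product of $y_1y_2y_3y_4$ and of $\tau$ transpositions. By \eqref{eq:delta},
\begin{equation}\label{eq:low}
v(\pi)\geq\sum_j(e_j-58)-\tau\geq H-2g-238\geq H-8g\geq|h_1-h_2|.
\end{equation}

On the other hand, we have written $\pi$ as a product of at most $8+24=32$ cycles, of total index
\[\sum_je_j+\tau\leq H-2g+2+2\tau+6q\leq H-2g+74.\]
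Let $\Omega_0$ consist of the supports of these cycles and of one point of each $I_j$. The cycles generate a group with at most $36$ orbits on $\Omega_0$. The Riemann--Hurwitz inequality for these cycles and $\pi^{-1}$, summed over the orbits, gives
\[(H-2g+74)+v(\pi)\geq2|\Omega_0|-72.\]
Since $g\geq72$, this implies $H+v(\pi)\geq2|\Omega_0|-2$.

If $|\Omega_0|>\max(h_1,h_2)$, put $\Omega=\Omega_0$. Otherwise enlarge $\Omega_0$ to a set $\Omega$ of $\max(h_1,h_2)+1\leq d$ points. In both cases, using \eqref{eq:low} in the second one,
\[h_1+h_2+v(\pi)\geq2|\Omega|-2.\]
The left side is even, because $v(\pi)\equiv\sum v(\lambda_i)\equiv H$ modulo $2$. By the case of (E4) with at most one partition that is not a hook, there are cycles $c_1,c_2$ of indices $h_1,h_2$, supported in $\Omega$ and generating a group transitive on $\Omega$, such that $\pi c_1c_2=1$.

It remains to check that $x_1,\dots,x_4,c_1,c_2$ generate a transitive group. The set $\Omega$ lies in one orbit. So each orbit is preserved by the auxiliary cycles, whose supports lie in $\Omega$. It is also preserved by the $y_i$. Hence each $I_j$ lies in one orbit. Since every $I_j$ meets $\Omega$, there is a single orbit.
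\end{proof}

\subsection{Proof of Theorem~\ref{thm:hur}}
We prove that the function can be chosen flexible.

Consider first case iii). Since $2d+2g-2\geq20g$, we have $d>9g$, and at most $8$ partitions have index at least $d/4$. So there are at least $20g-10$ hooks of index less than $d/4$, and we can form a contraction. At most two of its partitions are not hooks, so it is realizable by (E4). We conclude by Proposition~\ref{prop:fun}.

In cases i) and ii) we have $d>29g$, and at most $24$ partitions have index at least $d/12$. Sort the others according to the interval $[2^i,2^{i+1})$ which contains their index. There are at most $\log_2d$ such classes. Group each class into triples, leaving out at most two partitions. At least $60g-24$ partitions lie in triples, so we can choose $20g-12$ triples.

Let $\alpha,\beta,\gamma$ be one of these triples, and let $e-1$ be its total index, which is less than $d/4$. The parts of $\alpha$ greater than $1$ have sum at most
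\[2v(\alpha)\leq v(\alpha)+v(\beta)+v(\gamma)<e,\]
and the same holds for $\beta$ and $\gamma$. So the triple can replace a hook of index $e-1$ in Lemma~\ref{lem:persist}~ii).

Let $\Lambda_1$ be obtained from $\Lambda$ by replacing each chosen triple by the corresponding hook. Form a contraction $\Lambda^*$ of $\Lambda_1$ from these $20g-12$ hooks. It is realizable, by Proposition~\ref{prop:exist} in case i) and by (E4) in case ii). By Proposition~\ref{prop:fun}, the datum $\Lambda_1$ is realized by a flexible function on every surface. By Lemma~\ref{lem:persist}, so is $\Lambda$. \qed

\section{Applications}\label{sec:app}

We now prove the two statements of Section~\ref{sec:appintro}.

\subsection{Spherical metrics}
We prove Proposition~\ref{prop:sph}. Take $p$ simple poles with residues $r_j=\pm\theta_j$ of sum zero, and zeros of orders $a_i$. Carry out the construction of Section~\ref{sec:anyres}, starting from a flexible differential with a nonzero real class $\chi$. Such a differential exists by (E3) and Proposition~\ref{prop:second}. The periods of the resulting differential $\omega$ on $X$ are integral combinations of the $r_j$ and of the periods of $\chi/L$. So they are real.

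The multivalued function $\exp(2\pi i\int\omega)$ therefore has multipliers of modulus one. The pullback of the round metric by this function is a conformal coaxial metric on $X$. In suitable local coordinates the function is $z^{r_j}$ at the $j$-th pole, and it has local degree $a_i+1$ at the $i$-th zero. This gives the required angles. \qed

\subsection{Functions with a single ramification profile}
We prove Proposition~\ref{prop:equal}. Let $s\geq40g$ be the number of copies of $\alpha$. From $s\,v(\alpha)=2d+2g-2$ we get $d>19g$ and $2v(\alpha)\leq d-1$. Group the copies into pairs, leaving out at most one, and replace each pair by a hook of index $2v(\alpha)$. The new datum satisfies condition iii) of Theorem~\ref{thm:hur}, so it is realized by a flexible function on every surface. The parts of $\alpha$ greater than $1$ have sum at most $2v(\alpha)$. Hence Lemma~\ref{lem:persist}~ii) lets us replace each hook by two copies of $\alpha$. \qed

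\begin{thebibliography}{FMNP}

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem[AP]{AP} M.~Artebani and G.~P.~Pirola, \emph{Algebraic functions with even monodromy}, Proc. Amer. Math. Soc. 133 (2005); arXiv:math/0312025.

\bibitem[Bo]{Bo} C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015).

\bibitem[Bud]{Bud} A.~Bud, \emph{The image in $\mathcal M_g$ of strata of meromorphic and quadratic differentials}, arXiv:2002.04321.

\bibitem[CF]{CF} D.~Chen and G.~Faraco, \emph{Period realization of meromorphic differentials with prescribed invariants}, Forum Math. Sigma 12 (2024).

\bibitem[CFG]{CFG} S.~Chenakkod, G.~Faraco and S.~Gupta, \emph{Translation surfaces and periods of meromorphic differentials}, Proc. Lond. Math. Soc. 124 (2022); arXiv:2103.01580.

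\bibitem[EKS]{EKS} A.~Edmonds, R.~Kulkarni and R.~Stong, \emph{Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. 282 (1984), 773--790.

\bibitem[Er]{Er} A.~Eremenko, \emph{Co-axial monodromy}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020).

\bibitem[FMNP]{FMNP} G.~Farkas, R.~Moschetti, J.~C.~Naranjo and G.~P.~Pirola, \emph{Alternating Catalan numbers and curves with triple ramification}, arXiv:1906.10406.

\bibitem[Ga]{Ga} F.~Gardiner, \emph{Schiffer's interior variation and quasiconformal mapping}, Duke Math. J. 42 (1975).

\bibitem[GT]{GT} Q.~Gendron and G.~Tahar, \emph{Diff\'erentielles ab\'eliennes \`a singularit\'es prescrites}, J. \'Ec. polytech. Math. 8 (2021).

\bibitem[He]{He} H.~Helfgott, \emph{The ternary Goldbach conjecture is true}, arXiv:1312.7748.

\bibitem[KZ]{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003).

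\bibitem[MV]{MV} K.~Magaard and H.~V\"olklein, \emph{The monodromy group of a function on a general curve}, Israel J. Math. 141 (2004); arXiv:math/0304130.

\bibitem[SWZ]{SWZ} J.~Song, H.~Wen and Z.~Zhang, \emph{The Hurwitz existence problem in prime degree}, arXiv:2609.20572.

\bibitem[Th]{Th} R.~Thom, \emph{L'\'equivalence d'une fonction diff\'erentiable et d'un polyn\^ome}, Topology 3, suppl.~2 (1965).

\bibitem[Za]{Za} O.~Zariski, \emph{Sull'impossibilit\`a di risolvere parametricamente per radicali un'equazione algebrica $f(x,y)=0$ di genere $p>6$ a moduli generali}, Atti Accad. Naz. Lincei Rend. (6) 3 (1926).

\end{thebibliography}

\end{document}
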